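\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qn}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\HFh}{\widehat{\mathit{HF}}}
\newcommand{\HFKh}{\widehat{\mathit{HFK}}}
\newcommand{\HFLh}{\widehat{\mathit{HFL}}}
\newcommand{\HFL}{\mathit{HFL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sut}{\mathbf{Sut}}
\newcommand{\BSut}{\mathbf{BSut}}
\newcommand{\Link}{\mathbf{Link}}
\newcommand{\Vect}{\mathbf{Vect}_{\mathbb{Z}_2}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\g}{\gamma}
\newcommand{\spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
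\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Cobordisms without basepoints or decorations]{Cobordisms of sutured manifolds and links without basepoints or decorations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sutured Floer homology is a TQFT on the category of balanced sutured manifolds, which excludes closed 3-manifolds, and the resulting maps on link Floer homology require the cobordisms to be decorated. We remove both restrictions. We extend sutured Floer homology to a TQFT on the entire cobordism category of sutured manifolds. To a closed connected 3-manifold, it assigns the direct sum of the kernel and the cokernel of the basepoint action on the hat version of Heegaard Floer homology. By the same method, we extend the hat version of link Floer homology to a functor, with finite-dimensional values, on all oriented links and link cobordisms, whether decorated, partially decorated, or undecorated. Finally, we show that the minus version of link Floer homology is itself functorial under undecorated cobordisms in $S^3 \times I$ all of whose components meet the outgoing link.
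\end{abstract}

\maketitle

\section{Introduction}

The Heegaard Floer invariants of knots and links, due to Ozsv\'ath and Szab\'o~\cite{OSknots, OSlinks} and Rasmussen~\cite{Ras}, are defined using basepoints, as are the invariants of closed $3$-manifolds. The basepoints cannot simply be forgotten. Sarkar~\cite{Sarkar} showed that moving them around a knot can act non-trivially on $\HFKh$, and Zemke~\cite{Zhat} computed the analogous action of $\pi_1(Y)$ on $\HFh(Y)$. Accordingly, the cobordism maps of Ozsv\'ath and Szab\'o~\cite{OStriangles} on $\HFh$ depend on a path in the cobordism. Khovanov homology, in contrast, is functorial under link cobordisms with no additional structure~\cite{Jacobsson}.

Juh\'asz~\cite{Jcob} introduced the cobordism category $\Sut$ of sutured manifolds. He proved that sutured Floer homology~\cite{Jsut} is a TQFT over $\Z_2$ on the subcategory $\BSut$ of balanced sutured manifolds, and deduced that $\HFLh$ is functorial under link cobordisms decorated by a dividing set. The category $\Sut$ contains the usual cobordism category of closed oriented $3$-manifolds, but $\BSut$ contains no non-empty closed manifold. Since then, Juh\'asz and Zemke~\cite{JZ} have determined the duality and the trace in this TQFT. Zemke has constructed maps for cobordisms decorated by graphs~\cite{Zhat, Zgraph}, and decorated link cobordism maps on the other versions of link Floer homology~\cite{Zlink}; see also Alishahi and Eftekhary~\cite{AE}. Abouzaid and Manolescu~\cite{AM} have established naturality over~$\Z$. In all of this work, every component of the $3$-manifold, or of the link, carries a suture or a basepoint.

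Our main result, Theorem~\ref{thm:sut}, removes the balancing hypothesis from the theorem of Juh\'asz: \emph{there is a TQFT $E \colon \Sut \to \Vect$ whose restriction to $\BSut$ is $\SFH$}. For a closed connected $3$-manifold~$Y$,
\[
E(Y) = \coker \Phi \oplus \ker \Phi,
\]
where $\Phi \colon \HFh(Y) \to \HFh(Y)$ is the basepoint action. A connected cobordism between two such manifolds acts on both summands by the Ozsv\'ath--Szab\'o map, for an arbitrary choice of path. In particular, $E$ restricts to a $(3+1)$-dimensional TQFT in the original sense of Atiyah~\cite{Atiyah}. Some modification of $\HFh(Y)$ is unavoidable: by Proposition~\ref{prop:optimal}, every extension assigns to $S^3$ an algebra containing $\Z_2[t]/(t^2)$, and ours assigns exactly this algebra.

The same construction applies to links. In Theorem~\ref{thm:links}, we extend the link Floer functor to \emph{all} oriented links and link cobordisms, where some or all of the components may be undecorated. The resulting vector spaces are finite-dimensional, and an undecorated knot is again assigned $\coker\Phi \oplus \ker\Phi$, with $\Phi$ now acting on~$\HFKh$. This functor is symmetric monoidal on those links that have at most one undecorated component in each component of the $3$-manifold. For general links, we only prove that it is lax monoidal, with injective structure maps; see Question~\ref{qn}.

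For the minus version, no modification of the groups is needed. In Theorem~\ref{thm:minus}, we show that $\HFL^-$, which categorifies the multi-variable Alexander polynomial, is functorial under undecorated cobordisms in $S^3 \times I$, of arbitrary genus, provided that each component meets the outgoing link.

We now outline the construction of~$E$. The vertical boundary of a sutured cobordism serves as an anchor. If a cobordism has a closed end~$Y$, we can drill an arc from~$Y$ to an anchor, and obtain a map defined on $\HFh(Y)$. A three-term relation shows that its restriction to $\ker\Phi$ is independent of the arc. This lets us attach a number to every $4$-manifold with suitably labelled ends, and we apply the universal construction of Blanchet, Habegger, Masbaum, and Vogel~\cite{BHMV} to these numbers. The universal construction does not in general produce a monoidal functor. The main step is therefore Proposition~\ref{prop:cut}, an explicit formula for cutting along a closed hypersurface, which need not be separating.

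Several of the ingredients are known. The description of $\Phi$ as a cobordism map is due to Zemke~\cite{Zhat, Zconn}. For links, the three-term relation is the bypass relation of Honda, Kazez, and Mati\'c~\cite{HKM} and Zemke~\cite{Zconn}. That $\Phi$ is null-homotopic on the minus complex, if the homotopy is not required to be $U$-equivariant, was used by Zemke~\cite{Zgraph} to show that $\pi_1(Y)$ acts trivially on $\mathit{HF}^-$. For a connected cobordism between knots, the map of Theorem~\ref{thm:minus} is the decorated map for a thin strip, of the kind used by Juh\'asz, Miller, and Zemke~\cite{JMZ}.

\section{The cobordism categories of sutured manifolds and links} \label{sec:cat}

All manifolds are smooth, compact, and oriented, and may be disconnected or empty. We work over~$\Z_2$. A \emph{TQFT} is a symmetric monoidal functor to the category $\Vect$ of finite-dimensional vector spaces.

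We follow \cite[Section~2]{Jcob}. An object of $\Sut$ is a sutured manifold $(M,\g)$ with at least one suture on each component of~$\partial M$. Closed components are allowed. A morphism from $(M_0,\g_0)$ to $(M_1,\g_1)$ is an equivalence class of triples $(W,Z,[\xi])$, where $\partial W = -M_0 \cup Z \cup M_1$, and $\xi$ is a positive contact structure on the \emph{vertical boundary}~$Z$ for which $\partial Z$ is convex with dividing set $\g_0 \cup \g_1$. The full subcategory $\BSut$ consists of the objects with no closed components and with $\chi(R_+(\g)) = \chi(R_-(\g))$.

\begin{thm}[{Juh\'asz \cite[Theorem~11.11 and Proposition~10.11]{Jcob}}] \label{thm:J}
Sutured Floer homology is a TQFT on $\BSut$. The map induced by $(W,Z,[\xi])$ is a sum of maps indexed by equivalence classes of relative $\spinc$ structures on~$W$, each of which restricts on $Z$ to the $\spinc$ structure of~$\xi$.
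\end{thm}

These maps are constructed without $0$- and $4$-handles, which presupposes that $W$ has no closed components. We assign zero to a cobordism with a closed component. This is consistent, as composition in $\BSut$ never creates one.

\begin{lem} \label{lem:unbal}
The functor $\SFH$ extends to a TQFT $F$ on the full subcategory of $\Sut$ consisting of the objects without closed components, such that $F(M,\g) = 0$ whenever some component of $(M,\g)$ is not balanced.
\end{lem}

\begin{proof}
If $(M,\g)$ lies in $\BSut$ but has an unbalanced component, then it has no relative $\spinc$ structures \cite[Section~3]{Jcob}, so $\SFH(M,\g) = 0$. Hence $F$ is well defined on objects and morphisms. It remains to show that a balanced cobordism $(W,Z,[\xi])$ induces zero if it factors through an object with an unbalanced component $(M,\g)$. The convex surface $\partial M \subset Z$ satisfies
\[
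\langle e(\xi), [\partial M] \rangle = \pm \bigl( \chi(R_+(\g)) - \chi(R_-(\g)) \bigr) \neq 0,
\]
and it bounds $M$ in~$W$. So $e(\xi)$ does not extend over~$W$, and the sum in Theorem~\ref{thm:J} is empty.
\end{proof}

\begin{defn}
An object of the category $\Link$ is a triple $(Y,L,L_w)$, where $Y$ is a closed $3$-manifold, $L \subset Y$ is an oriented link, and $L_w \subset L$ is a finite, possibly empty, union of disjoint closed arcs. A morphism to $(Y',L',L'_w)$ is a triple $(X,S,S_w)$, up to diffeomorphism fixing the boundary. Here $(X,S)$ is an oriented cobordism from $(Y,L)$ to $(Y',L')$, and $S_w \subset S$ is a compact subsurface that contains no component of~$S$ and meets $\partial S$ in $L_w \cup L'_w$.

A link or a cobordism is \emph{decorated} if each component of $L$ or $S$ meets $L_w$ or~$S_w$, respectively. It is \emph{undecorated} if $L_w$ or $S_w$ is empty.
\end{defn}

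The frontier of $S_w$ is a dividing set on~$S$. If we place a $w$-basepoint on each arc of~$L_w$ and a $z$-basepoint on each complementary arc, we obtain the decorated cobordisms of \cite[Section~4]{Jcob}, in the oriented form used in~\cite{JZ, Zlink}. Taking complements gives a symmetric monoidal functor $\W$ from decorated links and cobordisms to $\Sut$: there is a meridional suture for each basepoint, and the vertical boundary carries the $S^1$-invariant contact structure determined by the dividing set. If every component of $Y$ meets~$L$, then $\W(Y,L,L_w)$ is balanced. If, moreover, each component of $L$ carries a single arc, then its sutured Floer homology is $\HFLh(Y,L)$.

We treat the two categories in parallel, using the following terminology.

\begin{defn}
In the \emph{sutured case}, $\cC = \Sut$. The \emph{sheets} of a cobordism are the components of~$W$, and its \emph{anchors} are the components of~$Z$. The \emph{bare ends} of an object are its closed components.

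In the \emph{link case}, $\cC = \Link$. The sheets of a cobordism are the components of~$S$, and its anchors are the components of~$S_w$. The bare ends of an object are the components of $L$ disjoint from~$L_w$.

A sheet is \emph{anchored} if it contains an anchor. We write $\cC_0$ for the full subcategory of objects with no bare ends.
\end{defn}

In both cases, we start from a TQFT $F$ on $\cC_0$. In the sutured case, it is given by Lemma~\ref{lem:unbal}. In the link case, $F = E \circ \W$ on decorated cobordisms, where $E$ is the TQFT of Theorem~\ref{thm:sut}, and $F$ is zero on a cobordism with a closed unanchored sheet. Thus Sections~\ref{sec:drill}--\ref{sec:constr} are to be read first in the sutured case, which yields Theorem~\ref{thm:sut}, and then in the link case.

Every object $N$ of $\cC$ has a dual~$N^*$, obtained by reversing orientations; for example, $(M,\g)^* = (-M,\g)$. A cobordism from $N$ to~$N'$ is the same as one from $N \sqcup (N')^*$ to~$\emptyset$. For $N$ in~$\cC_0$, the cylinder gives a perfect pairing $(\,\cdot\,,\cdot\,)$ on $F(N) \otimes F(N^*)$, since $F$ is monoidal. From now on, we denote a cobordism by a single letter, and omit identity cobordisms from compositions.

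\section{Drilling arcs} \label{sec:drill}

For each bare end~$K$, fix a small ball $B_K \subset K$, and use the same ball for the dual object. In the link case, $B_K$ is an interval. To \emph{anchor}~$K$ is to remove the interior of $B_K$ and put one suture on the resulting sphere in the sutured case, and to add $B_K$ to $L_w$ in the link case. Let $N^\bullet$ be the object obtained by anchoring all bare ends of~$N$.

Let $\lambda$ be an arc embedded in a sheet of~$W$, whose interior avoids the anchors and the ends. Each endpoint of $\lambda$ lies on an anchor, lies in some~$B_K$, or is free. We obtain the cobordism $W_\lambda$ by \emph{drilling}~$\lambda$, as follows. In the link case, we add a regular neighborhood of $\lambda$ to~$S_w$. In the sutured case, we remove a regular neighborhood of~$\lambda$, chosen to meet $Z$ in standard contact balls, and put the tight contact structure on the new part of the vertical boundary. This is well defined up to equivalence by Eliashberg's uniqueness theorem for tight contact structures on $B^3$ and $S^2 \times I$; see~\cite[Chapter~4]{Geiges}. If $\lambda$ ends in~$B_K$, then $K$ becomes anchored. Trees are drilled in the same way. Drilling a graph in a cobordism between closed manifolds is precisely how the graph TQFT is defined in~\cite{Zhat}.

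We call $\lambda$ a \emph{finger} if one endpoint lies on an anchor and the other is free. Drilling a finger does not change the equivalence class of the cobordism. In the sutured case, this holds because it replaces one tight ball in $Z$ with another.

Suppose that $N$ has a single bare end~$K$, and let $p$ be the center of~$B_K$. Drilling $\{p\} \times [0,1/3]$, respectively $\{p\} \times [2/3,1]$, in the cylinder on~$N$ gives cobordisms
\[
b \colon N^\bullet \to N, \qquad a \colon N \to N^\bullet.
\]
We set
\[
\Phi = F(a \circ b) \colon F(N^\bullet) \to F(N^\bullet).
\]
If $N$ has several bare ends, we define $b_K$, $a_K$, and the endomorphism $\Phi_K$ of $F(N^\bullet)$ in the same way, after anchoring the other ends. The cobordism $a \circ b$ is symmetric under turning it around, so $\Phi$ is self-adjoint for $(\,\cdot\,,\cdot\,)$. On $\HFh$ and $\HFLh$, the map $\Phi$ is the \emph{basepoint action}, which counts holomorphic discs of index one that cover the basepoint once; see \cite[Proposition~5.1]{Zhat}, and \cite[Lemma~4.1]{Zconn} together with \cite[Theorem~1.4]{JZ}.

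Let $K$ be an incoming bare end of~$W$, and let $\lambda$ be an arc from $B_K$ to an anchor. Then $W_\lambda \circ a$ differs from $W$ by a finger. Hence
\begin{equation} \label{eqn:finger}
W = W_\lambda \circ a \qquad \text{and} \qquad W \circ b = W_\lambda \circ (a \circ b).
\end{equation}

An anchor is \emph{isolated} if it arises from drilling an interior point of a sheet. For example, $b \circ a$ is a cylinder with an isolated anchor.

\begin{lem} \label{lem:isolated}
Let $W$ be a cobordism in $\cC_0$. If some sheet of $W$ contains both an isolated anchor and another anchor, then $F(W) = 0$. In particular, $\Phi^2 = 0$.
\end{lem}

\begin{proof}
Let $O$ be $S^3$ in the sutured case, and the undecorated unknot in $S^3$ in the link case. The basepoint action on $F(O^\bullet) \cong \Z_2$ vanishes, since there is a Heegaard diagram with a single generator. Removing a $4$-ball around the isolated anchor, we write $W = W' \circ b \circ D$, where $D \colon \emptyset \to O^\bullet$, and the end $O$ of $W'$ lies on an anchored sheet. By~\eqref{eqn:finger}, the map $F(W)$ factors through the basepoint action on $F(O^\bullet)$. For the last statement, take $W = a \circ b \circ a \circ b$.
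\end{proof}

\begin{lem} \label{lem:three}
Let $W$ be a cobordism in $\cC_0$. Consider a tripod embedded in a sheet of~$W$ that meets the anchors exactly in its three endpoints, and let $\lambda_{12}$, $\lambda_{13}$, and $\lambda_{23}$ be the arcs in the tripod joining pairs of endpoints. Then
\[
F(W_{\lambda_{12}}) + F(W_{\lambda_{13}}) + F(W_{\lambda_{23}}) = 0.
\]
\end{lem}

\begin{proof}
The three cobordisms agree outside a $4$-ball around the tripod. By functoriality, it suffices to prove the relation for this ball, viewed as a cobordism from~$\emptyset$.

In the link case, the three dividing sets on the trivial disc in the ball form a bypass triple. The corresponding maps sum to zero by \cite[Lemma~1.4]{Zconn} and \cite[Theorem~1.4]{JZ}.

In the sutured case, the outgoing end is the three times punctured $3$-sphere, whose sutured Floer homology is $4$-dimensional. The cobordism is $B^4$, with three arcs drilled from the punctures to free endpoints. Let $v_0$ be its invariant, and let $v_{ij}$ and $v_{123}$ be the invariants obtained after drilling $\lambda_{ij}$ and the entire tripod, respectively. Turning these cobordisms around gives functionals $v_0^*$, $v_{ij}^*$, and~$v_{123}^*$.

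Each pairing of a vector with a functional is the invariant of $S^4$ with a graph drilled. A tree gives~$1$, by the proof of \cite[Lemma~4.1]{Zhat}. A disconnected graph with a contractible component gives~$0$, by Lemma~\ref{lem:isolated}. A connected graph with one cycle gives the action of a loop on $\HFh(S^3)$ by \cite[Lemma~4.3]{Zhat}, which is~$0$. So the pairings are
\[
\begin{array}{c|cccc}
 & v_0^* & v_{12}^* & v_{23}^* & v_{123}^* \\ \hline
v_0 & 0 & 0 & 0 & 1 \\
v_{12} & 0 & 0 & 1 & 0 \\
v_{23} & 0 & 1 & 0 & 0 \\
v_{123} & 1 & 0 & 0 & * \\
v_{13} & 0 & 1 & 1 & 0
\end{array}
\]
where the value of $*$ is irrelevant. The first four rows are linearly independent, hence the four functionals span the dual space. All of them vanish on $v_{12} + v_{13} + v_{23}$.
\end{proof}

Suppose that every sheet of $W$ is anchored, and that $W$ has bare ends $K_1, \dots, K_r$, all incoming. A \emph{system of arcs} $\Lambda$ consists of disjoint arcs $\lambda_1, \dots, \lambda_r$, where $\lambda_i$ runs from $B_{K_i}$ to an anchor. Such systems exist, and any one arc extends to a system. Indeed, in the link case, an arc joining different boundary components of a surface does not separate it. Note that $W_\Lambda$ lies in~$\cC_0$.

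\begin{lem} \label{lem:change}
For any two systems of arcs $\Lambda$ and $\Lambda'$, the map $F(W_\Lambda) + F(W_{\Lambda'})$ is a sum of maps of the form $F(W') \circ \Phi_{K_i}$, where $W'$ is obtained from $W$ by drilling.
\end{lem}

\begin{proof}
First, suppose that $\Lambda'$ is obtained from $\Lambda$ by replacing $\lambda_i$ with an arc $\lambda_i'$ disjoint from all the arcs of~$\Lambda$. We call this a \emph{move}. Drill $\lambda_j$ for $j \neq i$, and precompose with~$b_{K_i}$. There is a tripod that starts at the anchor of $b_{K_i}$, and whose other two legs follow $\lambda_i$ and~$\lambda_i'$. Drilling two of its three arcs gives $W_\Lambda$ and $W_{\Lambda'}$. Drilling the third gives a cobordism of the form $W'' \circ b_{K_i}$, where $K_i$ lies on an anchored sheet of~$W''$. The claim follows from Lemma~\ref{lem:three} and~\eqref{eqn:finger}.

It remains to connect any two systems by moves. In the sutured case, we make them disjoint by general position, and replace one arc at a time. In the link case, make them transverse, with distinct endpoints. If $\lambda_1'$ meets $\Lambda$, let $q$ be the intersection point closest to the anchor along~$\lambda_1'$, and say $q \in \lambda_j$. Replace $\lambda_j$ with an arc that runs parallel to $\lambda_j$ until just before~$q$, on the side to which $\lambda_1'$ departs, and then parallel to $\lambda_1'$ until the anchor. This is a move, and it reduces the number of intersections with~$\lambda_1'$. Once there are none left, replace $\lambda_1$ with~$\lambda_1'$. The two systems now share an arc. We drill it, and proceed by induction on~$r$.
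\end{proof}

\section{The evaluation of labelled cobordisms}

An object of $\cC$ is \emph{simple} if its underlying $3$-manifold is connected and it has at most one bare end. In the sutured case, every connected object is simple.

\begin{defn}
A \emph{diagram} is a cobordism $W \colon N_1 \sqcup \dots \sqcup N_r \to \emptyset$, where each $N_i$ is simple, together with vectors $x_i$ called \emph{labels}. We require $x_i \in F(N_i)$ if $N_i$ has no bare end, and $x_i \in \ker\Phi \subset F(N_i^\bullet)$ otherwise. If some sheet of $W$ is unanchored, the \emph{value} of the diagram is $\langle W \rangle = 0$. Otherwise, it is
\[
\langle W \rangle = F(W_\Lambda)(x_1 \otimes \dots \otimes x_r) \in \Z_2,
\]
where $\Lambda$ is a system of arcs.
\end{defn}

The value is independent of $\Lambda$ by Lemma~\ref{lem:change}. It is multilinear in the labels and multiplicative under disjoint unions. We display only those labels that are relevant.

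\begin{lem} \label{lem:rules}
The value has the following properties.
\begin{enumerate}
\item \label{it:drill} Drilling an arc from a bare end to an anchor, and keeping the label, does not change the value.
\item \label{it:comp} If $V$ is a cobordism in $\cC_0$, then $\langle W \circ V ; x \rangle = \langle W ; F(V)(x) \rangle$.
\item \label{it:null} $\langle W \circ b ; \Phi x \rangle = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
In each part, both sides vanish if there is an unanchored sheet, so assume there is none. For~\eqref{it:drill}, extend the arc to a system. For~\eqref{it:comp}, choose the system inside~$W$ and use the functoriality of~$F$. By~\eqref{it:comp}, the left-hand side of~\eqref{it:null} is $\langle W \circ b \circ a \circ b ; x \rangle$. This cobordism is $W \circ b$ with an isolated anchor added to an anchored sheet. Choose a system for $W \circ b$ that avoids it, and apply Lemma~\ref{lem:isolated}.
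\end{proof}

\begin{defn}
Let $N$ be simple. If $N$ has no bare end, put $\cL(N) = F(N)$. Otherwise, put
\[
\cL(N) = \coker\Phi \oplus \ker\Phi,
\]
and write its elements as $bx + cu$, where $x \in F(N^\bullet)$ and $u \in \ker\Phi$. We allow labels in $\cL(N)$ by setting
\[
\langle W ; bx \rangle = \langle W \circ b ; x \rangle, \qquad \langle W ; cu \rangle = \langle W ; u \rangle,
\]
and extending multilinearly. This is well defined by Lemma~\ref{lem:rules}\eqref{it:null}.
\end{defn}

The cylinder on a simple object $N$ with a bare end gives a pairing on $\cL(N) \otimes \cL(N^*)$, namely
\begin{equation} \label{eqn:pairing}
\begin{aligned}
\langle bx, bx' \rangle &= (\Phi x, x'), & \langle bx, cu' \rangle &= (x, u'), \\
\langle cu, bx' \rangle &= (u, x'), & \langle cu, cu' \rangle &= 0.
\end{aligned}
\end{equation}
It is perfect, since $\ker\Phi$ is the annihilator of $\im\Phi$.

As $\Phi^2 = 0$, the space $F(N^\bullet)$ has a basis consisting of vectors $x_i$, $\Phi x_i$, and~$y_j$, where $\Phi y_j = 0$. Since $\Phi$ is self-adjoint, the dual basis has the form $\Phi x_i'$, $x_i'$, and~$y_j'$, in this order, where $\Phi y_j' = 0$. Inverting~\eqref{eqn:pairing}, we find that the copairing is
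\begin{equation} \label{eqn:omega}
\begin{split}
\omega_N = {} & \sum_i \bigl( bx_i \otimes c\Phi x_i' + c\Phi x_i \otimes bx_i' + c\Phi x_i \otimes c\Phi x_i' \bigr) \\
& + \sum_j \bigl( by_j \otimes cy_j' + cy_j \otimes by_j' \bigr).
\end{split}
\end{equation}
If $N$ has no bare end, let $\omega_N$ be the copairing of $(\,\cdot\,,\cdot\,)$.

\begin{prop} \label{prop:cut}
Let $W$ be a cobordism to $\emptyset$ with labelled ends. Suppose that $W$ is obtained from $W'$ by gluing together two ends $N$ and~$N^*$, where $N$ is simple. Then
\[
\langle W \rangle = \langle W' ; \omega_N \rangle.
\]
\end{prop}

\begin{proof}
By multilinearity, we may assume that $W$ is a diagram. If $N$ has no bare end, apply Lemma~\ref{lem:rules}\eqref{it:comp} to the cylinder $\emptyset \to N \sqcup N^*$. Otherwise, let $\Sigma$ and $\Sigma'$ be the sheets of $W'$ that contain the bare ends of $N$ and~$N^*$, respectively. They may coincide. If some other sheet is unanchored, then both sides vanish. We distinguish three cases, and use Lemma~\ref{lem:rules} throughout.

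\emph{Case 1: both $\Sigma$ and $\Sigma'$ are anchored.} Drill disjoint arcs from the two bare ends to anchors, and let $T(x,x')$ be the value of the result with labels $x$ and~$x'$. Then $\langle W' ; cu \otimes cu' \rangle = T(u,u')$. By~\eqref{eqn:finger}, at either end the label $bx$ has the same effect as $c\Phi x$. Hence the terms of $\omega_N$ involving $y_j$ contribute zero, and
\[
\langle W' ; \omega_N \rangle = 3 \sum_i T(\Phi x_i, \Phi x_i').
\]
On the other hand, up to two fingers, $W$ is obtained from the drilled cobordism by joining its two ends via $a \circ b$. So $\langle W \rangle$ is the result of applying $T \circ (\Phi \otimes \mathrm{Id})$ to the copairing
\[
\omega_{N^\bullet} = \sum_i \bigl( x_i \otimes \Phi x_i' + \Phi x_i \otimes x_i' \bigr) + \sum_j y_j \otimes y_j'.
\]
This is $\sum_i T(\Phi x_i, \Phi x_i')$, as required.

\emph{Case 2: exactly one of the two sheets is anchored.} By symmetry, assume that it is~$\Sigma$. Drill an arc from the bare end of $N$ to an anchor, and precompose with $b$ at~$N^*$. Let $T(x,x')$ be the value of the result. Gluing its two ends gives $W$ with a finger drilled, so $\langle W \rangle = T(\omega_{N^\bullet})$. By Lemma~\ref{lem:rules}\eqref{it:null}, we have $T(x, \Phi x') = 0$. Hence
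\[
\langle W \rangle = \sum_i T(\Phi x_i, x_i') + \sum_j T(y_j, y_j').
\]
A term of $\omega_N$ whose second factor is of the form $cu'$ leaves $\Sigma'$ unanchored, and contributes zero. As $\langle W' ; cu \otimes bx' \rangle = T(u,x')$, the remaining terms give the same sum.

\emph{Case 3: neither sheet is anchored.} Then $\langle W \rangle = 0$. If $\Sigma \neq \Sigma'$, every term of $\omega_N$ leaves one of the two sheets unanchored, and we are done. If $\Sigma = \Sigma'$, drill an arc joining the two bare ends, and let $T(x,x')$ be the value of the result. Then
\[
\langle W' ; bx \otimes cu' \rangle = T(x,u'), \qquad \langle W' ; cu \otimes bx' \rangle = T(u,x'),
\]
while $\langle W' ; cu \otimes cu' \rangle = 0$. Applying~\eqref{eqn:finger} at either end gives
\[
T(\Phi x, x') = \langle W' ; bx \otimes bx' \rangle = T(x, \Phi x').
\]
Consequently,
\[
\langle W' ; \omega_N \rangle = \sum_i \bigl( T(x_i, \Phi x_i') + T(\Phi x_i, x_i') \bigr) + 2 \sum_j T(y_j, y_j') = 0. \qedhere
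\]
\end{proof}

\section{Construction of the functor $E$} \label{sec:constr}

\begin{defn}
A \emph{state} on an object $N$ of $\cC$ is a cobordism $N_1 \sqcup \dots \sqcup N_r \to N$, where each $N_i$ is simple and carries a label in~$\cL(N_i)$. Gluing a state on $N$ to a state on~$N^*$ and taking the value gives a bilinear pairing between the vector spaces freely generated by the states on $N$ and on~$N^*$. We define $E(N)$ to be the quotient of the first space by the radical of this pairing.
\end{defn}

A cobordism $W \colon N \to N'$ acts on states by composition. This preserves the radical, because $W$ can equally well be attached to the state on~$(N')^*$. So $E$ is a functor from $\cC$ to vector spaces, and the value identifies $E(\emptyset)$ with~$\Z_2$.

The disjoint union of states induces a map
\[
\mu \colon E(N) \otimes E(N') \to E(N \sqcup N').
\]
Indeed, a state on $(N \sqcup N')^*$, glued to a state on~$N'$, is a state on~$N^*$, and similarly with the roles reversed. The maps $\mu$ are natural, associative, unital, and symmetric. Pairing with disjoint unions of states shows that they are injective.

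\begin{prop} \label{prop:monoidal}
If $N$ is simple, then labelling the cylinder on $N$ gives an isomorphism $\cL(N) \to E(N)$, and $\mu \colon E(N) \otimes E(N') \to E(N \sqcup N')$ is an isomorphism for every~$N'$. Under these isomorphisms, the restriction of $E$ to $\cC_0$ is~$F$.
\end{prop}

\begin{proof}
The map $\cL(N) \to E(N)$ is injective, since the pairing on $\cL(N) \otimes \cL(N^*)$ is perfect. Given a state on $N \sqcup N'$, cut it along a parallel copy of~$N$. By Proposition~\ref{prop:cut}, modulo the radical, it is a sum of disjoint unions of a labelled cylinder on~$N$ and a state on~$N'$. This proves that $\mu$ is surjective and, on taking $N' = \emptyset$, that $\cL(N) \to E(N)$ is surjective. Finally, the matrix coefficients of a cobordism in $\cC_0$ with respect to labelled cylinders are given by~$F$, by the definition of the value.
\end{proof}

\begin{prop} \label{prop:maps}
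Let $W \colon N_0 \to N_1$ be a cobordism between simple objects whose bare ends lie on the same unanchored sheet. Let $\lambda$ be any arc joining these ends, and put $G = F(W_\lambda)$. Then $G$ commutes with~$\Phi$, and
\[
E(W)(bx + cu) = b\,G(x) + c\,G(u).
\]
\end{prop}

\begin{proof}
Up to fingers, $W \circ b = b \circ W_\lambda$ and $a \circ W = W_\lambda \circ a$. The first equation gives $E(W)(bx) = b\,G(x)$, and together they give $\Phi G = G \Phi$. The pairing of $E(W)(cu)$ with $bx'$ is $(G(u), x')$. Its pairing with $cu'$ is zero, as there is an unanchored sheet. By~\eqref{eqn:pairing}, these are also the pairings of $c\,G(u)$.
\end{proof}

\section{Properties of the functor $E$}

\subsection{Sutured Floer homology as a TQFT on $\Sut$}

\begin{thm} \label{thm:sut}
There is a TQFT $E \colon \Sut \to \Vect$ whose restriction to $\BSut$ is $\SFH$. It has the following properties.
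\begin{enumerate}
\item If $(M,\g)$ is connected, has non-empty boundary, and is not balanced, then $E(M,\g) = 0$.
\item If $Y$ is closed and connected, then $E(Y) = \coker\Phi \oplus \ker\Phi$, where $\Phi$ is the basepoint action on $\HFh(Y)$.
\item If $X$ is a connected cobordism with no vertical boundary between non-empty closed connected $3$-manifolds, then $E(X)$ is induced on both summands by the Ozsv\'ath--Szab\'o map $\widehat{F}_{X,\lambda}$, summed over $\spinc$ structures, for any path $\lambda$ joining the basepoints.
\item If $X \colon \emptyset \to Y$ is connected and has no vertical boundary, and $Y$ is non-empty and connected, then $E(X)(1) = cu$, where $u \in \HFh(Y)$ is the Ozsv\'ath--Szab\'o relative invariant of~$X$. On closed connected $4$-manifolds, $E$ vanishes.
\end{enumerate}
\end{thm}

\begin{proof}
Every object of $\Sut$ is a disjoint union of simple objects. So, by Proposition~\ref{prop:monoidal}, the functor $E$ is symmetric monoidal, takes finite-dimensional values, extends $\SFH$, and satisfies (1) and~(2). Part~(3) follows from Proposition~\ref{prop:maps}, since $F(X_\lambda) = \widehat{F}_{X,\lambda}$ by \cite[Theorem~1.2]{Zhat}.

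For (4), the relative invariant is $u = F(a \circ X)(1)$, and $\Phi u = 0$ by Lemma~\ref{lem:isolated}. The state $X$ pairs with $bx'$ to give $(u,x')$, and with $cu'$ to give~$0$. So it equals~$cu$. A closed connected $4$-manifold is an unanchored sheet, and has value zero.
\end{proof}

We do not claim that the extension is unique. However, some of its features are forced. Recall that a $(3+1)$-dimensional TQFT assigns a commutative Frobenius algebra to~$S^3$.

\begin{prop} \label{prop:optimal}
Let $E'$ be any TQFT on $\Sut$ that extends $\SFH$. Then $E'$ satisfies part~(1) of Theorem~\ref{thm:sut}, and the algebra $E'(S^3)$ contains $\Z_2[t]/(t^2)$. In particular, $E'(S^3) \not\cong \HFh(S^3)$. For the TQFT of Theorem~\ref{thm:sut}, we have $E(S^3) = \Z_2[t]/(t^2)$.
\end{prop}

\begin{proof}
If $N$ is as in part~(1), then $N \sqcup N^*$ lies in $\BSut$, and
\[
E'(N) \otimes E'(N)^* \cong \SFH(N \sqcup N^*) = 0.
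\]
Let $t \in E'(S^3)$ be the invariant of the $4$-ball with an isolated anchor. Then $t = E'(b)(v)$, where $v$ generates $\HFh(S^3)$. The counit takes $t$ to the invariant of $B^4$ with its standard contact boundary, which is~$1$, so $t \neq 0$. The element $t^2$ is the invariant of the $4$-ball with two isolated anchors, so $t^2 = E'(b \circ a \circ b)(v) = E'(b)(\Phi v) = 0$. The last statement follows because $\dim E(S^3) = 2$.
\end{proof}

Thus no extension is semisimple. This is in line with the theorem of Reutter~\cite{Reutter} that semisimple $(3+1)$-dimensional TQFTs only give stable diffeomorphism invariants.

\subsection{Undecorated link cobordisms}

Let $\beta_n$ denote the number of partitions of a set with $n$ elements.

\begin{thm} \label{thm:links}
There is a functor $E \colon \Link \to \Vect$ that agrees with the link Floer functor $\SFH \circ \W$ wherever the latter is defined. It has the following properties.
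\begin{enumerate}
\item If $N$ has $n$ undecorated components, then $\dim E(N) \le \beta_{n+1} \dim F(N^\bullet)$. For an undecorated non-empty link $L$ in a connected manifold~$Y$, we have $F(N^\bullet) = \HFLh(Y,L)$.
\item For an undecorated knot $K$ in a connected manifold~$Y$, we have $E(Y,K) = \coker\Phi \oplus \ker\Phi$, where $\Phi$ is the basepoint action on $\HFKh(Y,K)$.
\item A connected undecorated surface between two such knots acts on both summands by the decorated map for which $S_w$ is a strip along an arc joining the knots. The result is independent of the arc.
\item The maps $\mu \colon E(N) \otimes E(N') \to E(N \sqcup N')$ are injective. The functor $E$ is a TQFT on the full subcategory of links with at most one undecorated component in each component of the $3$-manifold.
\end{enumerate}
\end{thm}

\begin{proof}
Everything except (1), which includes finite-dimensionality, follows from Propositions~\ref{prop:monoidal} and~\ref{prop:maps} in the link case.

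The space $E(N)$ is spanned by states $W$ whose incoming bare ends are labelled by elements of $\ker\Phi$, and in which every unanchored sheet meets~$N$. The \emph{type} of such a state records which bare ends of $N$ lie on anchored sheets, and how the others are partitioned among the unanchored sheets. There are $\beta_{n+1}$ types. In each anchored sheet of~$W$, drill disjoint arcs from all of its bare ends, incoming or outgoing, to anchors. In each unanchored sheet, drill a tree joining all of its bare ends. Applying the resulting map to the labels gives a vector $v(W) \in F(N^\bullet)$.

Let $W'$ be such a state on~$N^*$. Form the graph whose edges are the bare ends of~$N$, and whose vertices are the sheets of $W$ and~$W'$ adjacent to them. Whether each component of this graph contains an anchored vertex depends only on the two types. If one does not, then $\langle W \cup W' \rangle = 0$. Otherwise, choose a spanning forest with exactly one anchored vertex in each tree, and let $J$ be the set of edges outside the forest. We can choose $J$ depending only on the two types.

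Now glue the two drilled cobordisms, inserting $a_K \circ b_K$ for each $K \in J$. The result is $W \cup W'$, drilled along disjoint trees that reach all the labelled bare ends, with each tree attached to an anchor at a single point. Up to fingers and isotopy, this is the same as drilling a system of arcs. Therefore
\[
\langle W \cup W' \rangle = \Bigl( \prod_{K \in J} \Phi_K \, v(W), \; v(W') \Bigr).
\]
Hence, if states of a single type satisfy $\sum_k v(W_k) = 0$, then $\sum_k W_k = 0$ in $E(N)$. So the states of each type span a subspace of dimension at most $\dim F(N^\bullet)$.
\end{proof}

Proposition~\ref{prop:cut} relies on a normal form for a single operator of square zero. We have no substitute for this in the case of several commuting operators, and leave the following open.

\begin{qn} \label{qn}
Does the link Floer functor have a symmetric monoidal extension to all of $\Link$?
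\end{qn}

\section{The minus version of link Floer homology}

For a non-empty oriented link $L \subset S^3$, fix one arc $B_K$ on each component~$K$, and let $R_L = \Z_2[U_K : K \subset L]$. Let $C(L)$ be the link Floer complex in which the $w$-basepoint on $K$ is counted by~$U_K$ and the $z$-basepoints are blocked. It is a free $R_L$-complex with homology $\HFL^-(L)$. Let $\Phi_K$ be the $R_L$-linear chain map obtained by differentiating the matrix of the differential $\partial$ with respect to~$U_K$. By the Leibniz rule,
\[
\Phi_K = \partial \circ \frac{d}{dU_K} + \frac{d}{dU_K} \circ \partial,
\]
so $\Phi_K$ induces zero on $\HFL^-(L)$.

We use the following results of Zemke, with the variables of the $z$-basepoints set to zero.

\begin{thm}[{Zemke \cite{Zlink} and \cite[Lemmas~1.4 and~4.1]{Zconn}}] \label{thm:Z}
Let $(S,S_w)$ be a decorated cobordism in $S^3 \times I$ from $L$ to~$L'$. Assign to each component of $S_w$ a variable of a polynomial ring~$P$, allowing repetitions. Then there is a $P$-linear chain map
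\[
Z(S,S_w) \colon C(L) \otimes_{R_L} P \to C(L') \otimes_{R_{L'}} P,
\]
well defined up to $P$-linear homotopy. These maps are functorial, and are compatible with identifying variables. The cobordism $a_K \circ b_K$ induces~$\Phi_K$. The relation of Lemma~\ref{lem:three} holds if the anchors involved carry the same variable.
\end{thm}

A cobordism can join several outgoing components, which forces us to identify their variables. We undo this identification using connecting homomorphisms. Let $P$ be a polynomial ring over~$\Z_2$, let $\ell_1, \dots, \ell_m$ be independent linear forms, and put $P_i = P/(\ell_1, \dots, \ell_i)$ and $Q = P_m$. For a free $P$-complex~$C$, define
\[
\delta \colon H_*(C \otimes_P Q) \to H_*(C)
\]
to be the composition of the connecting homomorphisms of the exact sequences
\[
0 \longrightarrow P_{i-1} \xrightarrow{\;\ell_i\;} P_{i-1} \longrightarrow P_i \longrightarrow 0.
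\]
If $m = 0$, then $\delta$ is the identity.

\begin{lem} \label{lem:delta}
The map $\delta$ has the following properties.
\begin{enumerate}
\item It depends only on the quotient $P \to Q$, and is transitive for successive quotients.
\item It commutes with $P$-linear chain maps, and with base change along linear substitutions of variables under which the forms $\ell_i$ remain independent.
\item \label{it:bock} Extend the forms $\ell_i$ to coordinates on~$P$, and choose a basis of~$C$. Then the composition $H_*(C \otimes_P Q) \xrightarrow{\delta} H_*(C) \to H_*(C \otimes_P Q)$ is induced by the product of the derivatives of $\partial$ with respect to $\ell_1, \dots, \ell_m$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\delta$ is induced by the Koszul class in $\Ext^m_P(Q,P)$. A change of basis of the forms multiplies this class by a determinant, which is $1$ over~$\Z_2$. Transitivity is clear from the definition, and (2) is the naturality of connecting homomorphisms.

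For~\eqref{it:bock}, suppose first that $m = 1$. Lift a cycle $x$ to a chain $\tilde{x}$ whose coefficients do not involve~$\ell_1$, and write $\partial \tilde{x} = \ell_1 y$. Then $\delta[x] = [y]$, and modulo~$\ell_1$, the chain $y$ is the derivative of $\partial$ applied to~$x$. In general, apply this to the connecting homomorphism for~$\ell_1$, followed by reduction modulo~$\ell_1$. The result is induced by a $P_1$-linear chain map, so it commutes with the remaining reduction, and we conclude by induction.
\end{proof}

\begin{defn}
Let $S \subset S^3 \times I$ be an undecorated oriented cobordism from $L$ to~$L'$, each component of which meets~$L'$. Let $R_S$ be the polynomial ring with one variable for each component of~$S$. There are natural maps $R_L \to R_S \leftarrow R_{L'}$, and the second is a quotient by independent linear forms. In each component of~$S$, drill a tree joining all of its boundary components, and call the resulting decoration~$T$. We define $G_S$ to be the composition
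\[
\HFL^-(L) \to H_*(C(L) \otimes R_S) \xrightarrow{Z(S,T)} H_*(C(L') \otimes R_S) \xrightarrow{\;\delta\;} \HFL^-(L').
\]
\end{defn}

\begin{thm} \label{thm:minus}
The map $G_S$ is independent of~$T$. These maps make $\HFL^-$ a functor on the category of non-empty oriented links in $S^3$ and isotopy classes of undecorated oriented cobordisms in $S^3 \times I$, each component of which meets the outgoing link.
\end{thm}

\begin{proof}
In each component of~$S$, choose an outgoing circle~$K$, and anchor the component by composing with~$a_K$. Up to isotopy, $T$ is then obtained by drilling a system of arcs from the remaining boundary circles. The proof of Lemma~\ref{lem:change} uses only~\eqref{eqn:finger} and the three-term relation, so it applies to the maps of Theorem~\ref{thm:Z}, with outgoing ends treated symmetrically. Hence, up to homotopy, changing $T$ changes $Z(S,T)$ by a sum of maps $Z' \circ \Phi_K$ with $K \subset L$ and $\Phi_K \circ Z'$ with $K \subset L'$. The map $\Phi_K$ commutes with the first and the last arrow in the definition of~$G_S$, and vanishes on $\HFL^-$. So $G_S$ is independent of~$T$. Isotopy invariance follows, and the cylinder induces the identity.

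Now let $S$ be the composition of $S_1 \colon L_0 \to L_1$ and $S_2 \colon L_1 \to L_2$, with decorations $T_1$ and~$T_2$. Write $C = C(L_1)$. Consider the graph whose vertices are the components of $S_1$ and~$S_2$, and whose edges are the components of~$L_1$. For each component $\Sigma$ of~$S_1$, choose an edge $K(\Sigma)$ adjacent to it. These edges form a forest, which we extend to a maximal forest. Let $I$ be the set of edges that were added, and $J$ the set of edges outside the maximal forest.

For $K \in I \cup J$ adjacent to the component $\Sigma$ of~$S_1$, put $\ell_K = U_K + U_{K(\Sigma)}$. These forms are independent, and generate the kernel of $R_{L_1} \to R_{S_1}$. The images in $R_{S_2}$ of the forms $\ell_K$ with $K \in I$ are independent, and generate the kernel of $R_{S_2} \to R_S$. For $K \in J$, we can therefore add to $\ell_K$ a linear combination of the forms indexed by~$I$, and obtain a form $\ell_K'$ that vanishes in~$R_{S_2}$. Let
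\[
Q = R_{L_1}/(\ell_K' : K \in J).
\]
Then $R_{L_1} \to R_{S_2}$ factors through~$Q$. Take the variables $U_{K(\Sigma)}$, the forms $\ell_K$ for $K \in I$, and the forms $\ell_K'$ for $K \in J$ as coordinates on $R_{L_1}$. For $K \in J$, the variable $U_K$ appears only in~$\ell_K'$, so differentiation with respect to $\ell_K'$ is $d/dU_K$.

In $G_{S_2} \circ G_{S_1}$, the map between $Z(S_1,T_1)$ and $Z(S_2,T_2)$ is the composition
\[
H_*(C \otimes R_{S_1}) \xrightarrow{\delta} H_*(C \otimes Q) \xrightarrow{\delta} H_*(C) \to H_*(C \otimes Q) \to H_*(C \otimes R_{S_2}).
\]
By Lemma~\ref{lem:delta}\eqref{it:bock}, the middle two arrows compose to $\Phi_J = \prod_{K \in J} \Phi_K$. By base change along $Q \to R_{S_2}$, the whole composition equals
\[
H_*(C \otimes R_{S_1}) \to H_*(C \otimes R_S) \xrightarrow{\Phi_J} H_*(C \otimes R_S) \xrightarrow{\delta} H_*(C \otimes R_{S_2}).
\]
The first arrow commutes with $Z(S_1,T_1)$. The last arrow commutes with the $R_{S_2}$-linear map $Z(S_2,T_2)$, and then combines with the map $\delta$ in $G_{S_2}$ to give the map $\delta$ for the quotient $R_{L_2} \to R_S$. So $G_{S_2} \circ G_{S_1}$ is given by the formula defining~$G_S$, with the middle map replaced by
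\[
Z(S_2,T_2) \circ \Phi_J \circ Z(S_1,T_1),
\]
taken over~$R_S$. By Theorem~\ref{thm:Z}, this is the map induced by the decoration $T_1 \cup T_2$, broken at the circles in~$J$. As $J$ is the complement of a maximal forest, this decoration is a tree in each component of~$S$, joining all of its boundary circles. Hence $G_{S_2} \circ G_{S_1} = G_S$.
\end{proof}

\begin{rem}
The functor of Theorem~\ref{thm:minus} does not extend to all cobordisms. The complex of the two-component unlink has a model with zero differential, so $\delta = 0$, and the standard pair of pants from the unknot to the unlink induces zero. Capping off one of its legs gives the cylinder, which induces the identity. The functor of Theorem~\ref{thm:links} is subject to no such restriction.
\end{rem}

\end{document}
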